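\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\noindent Running title: \emph{Galois measurings and equivalences}
\vspace{.5in}

\begin{center}
{\large\bf ON EQUIVALENCES INDUCED BY GALOIS MEASURINGS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A measuring of one entwining structure to another induces a pair of
adjoint functors between the categories of entwined modules. By a theorem
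of Brzezi\'nski, this adjunction is an equivalence precisely when the
measuring is Galois and either both functors are exact or one of them is
faithfully exact. A short self-contained proof of this theorem is given.
The axioms of a measuring are read as identities between two operations on
linear maps from a comodule to a module. The functors, their adjunction and
their values on free and cofree objects are all obtained by transposing such
maps. The theorem is then deduced from left and right exactness, without
computing the unit or the counit.
\end{abstract}

\section{Introduction}

The description of Hopf modules by their coinvariants is one of the central
themes of Hopf--Galois theory. Schneider \cite{Sch} related it to faithful
flatness, and Caenepeel and Raianu \cite{CR} placed it in the wider context of
induction functors between categories of Doi--Hopf modules. After entwining
structures had appeared in \cite{BM}, Brzezi\'nski \cite{Brz} defined entwined
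modules and measurings, attached an adjoint pair of functors to every
measuring, and determined when this pair is an equivalence
\cite[Theorem~3.10]{Brz}.

Criteria of the same kind were later found for corings \cite{BEG}, \cite{Zar},
and were explained in terms of comonads and Beck's theorem in \cite{Gom},
\cite{Mes}. Recently Ahuja, Banerjee and Kour
\cite[Theorems~4.7 and 4.13]{ABK} adapted the methods of \cite{Brz} to entwined
contramodule and comodule objects in a Grothendieck category. In their version
each of the Galois-type criteria includes the exactness of both functors.

The aim of this paper is to give a simpler proof of Brzezi\'nski's theorem,
with all four of its conditions and for an arbitrary measuring. The idea is to
work with plain linear maps from a comodule to a module. A measuring defines
two operations on such maps, and its axioms say that the first is associative,
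the second is coassociative, and the two commute (Section~2). Every such map
has two transposes. Comparing them yields the adjoint functors together with
their values on free and cofree objects (Section~3). These values are used
only to see that certain composite functors are left or right exact, which is
enough to prove the theorem (Section~4). No result of \cite{Brz} is assumed,
and no corings, comonadicity theorems or associativity isomorphisms for
relative (co)tensor products are needed. A step-by-step comparison with the
earlier proofs is made in Remark~\ref{compare}.

Several ingredients are borrowed. The plan of treating free and cofree objects
first and then passing to kernels and cokernels is that of \cite{Brz} and of
the comonadic proofs. Lemma~\ref{good} is the familiar argument behind the
Eilenberg--Watts theorem \cite{Wat}. Proving an adjunction by identifying both
of its sides with linear maps from a comodule to a module is a standard device
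in the theory of twisting cochains (cf.\ \cite[Section~6]{Pos}). Our
contribution is the calculus of the two operations and the shortening of the
proof that it allows.

\medskip
\noindent{\sc Notation.} All vector spaces, algebras, coalgebras and tensor
products are over a field $k$. The letters $\mu$, $\eta$, $\Delta$, $\eps$ stand
for products, units, coproducts and counits. Modules and comodules are right
ones. They form categories $\M_A$ and $\M^C$, with morphism spaces $\Hom_A$ and
$\Hom^C$. An action is written $\mu_X(x\ot a)=x\cdot a$ and a coaction
$\rho_V(v)=v_{(0)}\ot v_{(1)}$, while $\Delta(c)=c_{(1)}\ot c_{(2)}$. If $x$ lies
in an $A$-module and $w$ in any vector space, then $x\cdot(a\ot w)$ means
$x\cdot a\ot w$. Composition is denoted by juxtaposition, and the name of a
space also denotes its identity map. A functor is \emph{faithfully exact} if
it both preserves and reflects exactness of sequences.

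\section{Entwined modules and measurings}

We begin with the definitions, which are taken from \cite{BM} and \cite{Brz}.

\begin{definition}
An \emph{entwining structure} $(A,C)_\psi$ consists of an algebra $A$, a
coalgebra $C$ and a linear map $\psi:C\ot A\to A\ot C$ satisfying
\begin{align}
\psi(C\ot\mu)&=(\mu\ot C)(A\ot\psi)(\psi\ot A),
 &\psi(C\ot\eta)&=\eta\ot C,\label{e1}\\
(A\ot\Delta)\psi&=(\psi\ot C)(C\ot\psi)(\Delta\ot A),
 &(A\ot\eps)\psi&=\eps\ot A.\label{e2}
\end{align}
An \emph{entwined module} is an $A$-module and $C$-comodule $M$ in which
$\rho_M(m\cdot a)=m_{(0)}\cdot\psi(m_{(1)}\ot a)$. Entwined modules and
$A$-linear $C$-colinear maps form the category $\M_A^C(\psi)$.
\end{definition}

From now on $(A,C)_\psi$ and $(B,D)_\varphi$ are two entwining structures,
$\varphi(d\ot b)=b_\beta\ot d^\beta$ (summed over $\beta$), and
\[
\cM=\M_A^C(\psi),\qquad \cN=\M_B^D(\varphi).
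\]
Since $k$ is a field, these categories are abelian, with kernels, cokernels
and direct sums formed in vector spaces. The letters $M$, $N$, $X$, $V$ always
denote objects of $\cM$, $\cN$, $\M_A$, $\M^D$, respectively.

By \eqref{e1}, $X\ot C$ is an $A$-module with
$(x\ot c)\cdot a=x\cdot\psi(c\ot a)$, and by \eqref{e2} the maps $X\ot\Delta$ and
$X\ot\eps$ are $A$-linear. The condition defining an entwined module says that
$\rho_M:M\to M\ot C$ is $A$-linear. Hence $X\ot C$, with the coaction
$X\ot\Delta$, belongs to $\cM$, the map $\rho_M$ is a monomorphism in $\cM$, and
\begin{equation}\label{cofree}
\Hom_\cM(M,X\ot C)\cong\Hom_A(M,X)
\end{equation}
via $h\mapsto(X\ot\eps)h$, with inverse $g\mapsto(g\ot C)\rho_M$.

In the same way, by \eqref{e2} for $\varphi$, $V\ot B$ is a $D$-comodule with the
coaction $v\ot b\mapsto v_{(0)}\ot\varphi(v_{(1)}\ot b)$, and by \eqref{e1} the
maps $V\ot\mu$ and $V\ot\eta$ are colinear. The condition defining an entwined
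module also says that $\mu_N:N\ot B\to N$ is colinear. Hence $V\ot B$, with the
action $V\ot\mu$, belongs to $\cN$, the map $\mu_N$ is an epimorphism in $\cN$,
and
\begin{equation}\label{free}
\Hom_\cN(V\ot B,N)\cong\Hom^D(V,N)
\end{equation}
via $h\mapsto h(V\ot\eta)$, with inverse $g\mapsto\mu_N(g\ot B)$. We call the
objects $X\ot C$ \emph{cofree} and the objects $V\ot B$ \emph{free}.

\begin{definition}
A \emph{measuring} of $(B,D)_\varphi$ to $(A,C)_\psi$ is a pair of linear maps
$\alpha:D\ot B\to A$, $\gamma:D\to A\ot C$ such that, for all $b,b'\in B$ and
$d\in D$,
\begin{align}
\alpha(d_{(1)}\ot b_\beta)\,\alpha({d_{(2)}}^\beta\ot b')&=\alpha(d\ot bb'),
 &\alpha(d\ot1)&=\eps(d)1,\label{m1}\\
\gamma(d_{(1)})\cdot\gamma(d_{(2)})&=(A\ot\Delta)\gamma(d),
 &(A\ot\eps)\gamma(d)&=\eps(d)1,\label{m2}\\
\alpha(d_{(1)}\ot b_\beta)\cdot\gamma({d_{(2)}}^\beta)
 &=\gamma(d_{(1)})\cdot\alpha(d_{(2)}\ot b).\label{m3}
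\end{align}
\end{definition}

Here a dot after $\gamma(d_{(1)})$ refers to the action of $A$ on the cofree
object $A\ot C$. These are the axioms of \cite[Definition~3.2]{Brz}, evaluated on
elements.

Fix a measuring $(\alpha,\gamma)$. With any $k$-linear map $f:V\to X$ we
associate
\begin{align*}
f^\alpha&:V\ot B\to X, & v\ot b&\mapsto f(v_{(0)})\cdot\alpha(v_{(1)}\ot b),\\
f^\gamma&:V\to X\ot C, & v&\mapsto f(v_{(0)})\cdot\gamma(v_{(1)}).
\end{align*}
Both are again linear maps from a $D$-comodule to an $A$-module, so the
operations can be iterated. We write $f^{\alpha\gamma}$ for
$(f^\alpha)^\gamma$, and so on. The operations are linear in $f$, and for any
$A$-linear $g:X\to X'$ and colinear $h:V'\to V$ their definitions give
\begin{equation}\label{nat}
(gfh)^\alpha=gf^\alpha(h\ot B),\qquad (gfh)^\gamma=(g\ot C)f^\gamma h.
\end{equation}

\begin{lemma}\label{rules}
For every linear map $f:V\to X$,
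\begin{align}
f^{\alpha\alpha}&=f^\alpha(V\ot\mu), & f^\alpha(V\ot\eta)&=f,\label{r1}\\
f^{\gamma\gamma}&=(X\ot\Delta)f^\gamma, & (X\ot\eps)f^\gamma&=f,\label{r2}\\
f^{\alpha\gamma}&=f^{\gamma\alpha}.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Written out, the four iterates are
\begin{align*}
f^{\alpha\alpha}(v\ot b\ot b')&=f(v_{(0)})\cdot
 \bigl(\alpha(v_{(1)}\ot b_\beta)\,\alpha({v_{(2)}}^\beta\ot b')\bigr),\\
f^{\gamma\gamma}(v)&=f(v_{(0)})\cdot
 \bigl(\gamma(v_{(1)})\cdot\gamma(v_{(2)})\bigr),\\
f^{\alpha\gamma}(v\ot b)&=f(v_{(0)})\cdot
 \bigl(\alpha(v_{(1)}\ot b_\beta)\cdot\gamma({v_{(2)}}^\beta)\bigr),\\
f^{\gamma\alpha}(v\ot b)&=f(v_{(0)})\cdot
 \bigl(\gamma(v_{(1)})\cdot\alpha(v_{(2)}\ot b)\bigr).
\end{align*}
Now substitute \eqref{m1}--\eqref{m3}. The identities involving $\eta$ and $\eps$
follow from the second halves of \eqref{m1} and \eqref{m2}.
\end{proof}

\section{The functors induced by a measuring}

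Give $X\ot D$ the coaction $X\ot\Delta$ and $V\ot A$ the action $V\ot\mu$, and put
\[
e=X\ot\eps:X\ot D\to X,\qquad i=V\ot\eta:V\to V\ot A.
\]
A linear map $f:V\to X$ has two transposes,
\[
f^\flat:V\to X\ot D,\quad v\mapsto f(v_{(0)})\ot v_{(1)},\qquad\quad
f^\sharp:V\ot A\to X,\quad v\ot a\mapsto f(v)\cdot a.
\]
The first is the unique colinear map with $ef^\flat=f$, and the second is the
unique $A$-linear map with $f^\sharp i=f$. In particular, $e$ can be cancelled on
the left of colinear maps, and $i$ on the right of $A$-linear maps.

\begin{definition}
A linear map $f:N\to X$ is \emph{$\alpha$-linear} if $f\mu_N=f^\alpha$. A linear
map $f:V\to M$ is \emph{$\gamma$-colinear} if $\rho_Mf=f^\gamma$.
\end{definition}

\begin{proposition}\label{structures}
(1) With the action $(e^\alpha)^\flat$, the comodule $X\ot D$ is an object of
$\cN$. A map $f:N\to X$ is $\alpha$-linear iff $f^\flat$ is a morphism in $\cN$.

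(2) With the coaction $(i^\gamma)^\sharp$, the module $V\ot A$ is an object of
$\cM$. A map $f:V\to M$ is $\gamma$-colinear iff $f^\sharp$ is a morphism in $\cM$.

(3) If $f$ is $\alpha$-linear, so is $f^\gamma$. If $f$ is $\gamma$-colinear, so
is $f^\alpha$.
\end{proposition}

\begin{proof}
(1) The map $t=(e^\alpha)^\flat:(X\ot D)\ot B\to X\ot D$ is colinear, and
$et=e^\alpha$. By \eqref{nat} and \eqref{r1},
\[
et(t\ot B)=(et)^\alpha=e^{\alpha\alpha}=et(X\ot D\ot\mu),\qquad
et(X\ot D\ot\eta)=e.
\]
Cancelling $e$ shows that $t$ is an action. As it is colinear, $X\ot D\in\cN$.
The colinear maps $t(f^\flat\ot B)$ and $f^\flat\mu_N$ become $f^\alpha$ and
$f\mu_N$ when composed with $e$, which proves the second claim.

(2) The map $r=(i^\gamma)^\sharp:V\ot A\to(V\ot A)\ot C$ is $A$-linear, and
$ri=i^\gamma$. By \eqref{nat} and \eqref{r2},
\[
(r\ot C)ri=(ri)^\gamma=i^{\gamma\gamma}=(V\ot A\ot\Delta)ri,\qquad
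(V\ot A\ot\eps)ri=i.
\]
Cancelling $i$ shows that $r$ is a coaction. As it is $A$-linear, $V\ot A\in\cM$.
The $A$-linear maps $(f^\sharp\ot C)r$ and $\rho_Mf^\sharp$ become $f^\gamma$ and
$\rho_Mf$ when composed with $i$, which proves the second claim.

(3) Recall that $\mu_N$ is colinear and $\rho_M$ is $A$-linear. In the respective
cases, \eqref{nat} and \eqref{r3} give
\[
f^\gamma\mu_N=(f\mu_N)^\gamma=f^{\alpha\gamma}=f^{\gamma\alpha},\qquad
\rho_Mf^\alpha=(\rho_Mf)^\alpha=f^{\gamma\alpha}=f^{\alpha\gamma}.\qedhere
\]
\end{proof}

Since $e^\flat$ is the identity, $e:M\ot D\to M$ is $\alpha$-linear. Then so are
$\rho_Me$, by \eqref{nat}, and $e^\gamma$, by part (3). Likewise $i:N\to N\ot A$ is
$\gamma$-colinear, and so are $i\mu_N$ and $i^\alpha$. Therefore
\begin{align*}
\ell^M&=(\rho_Me-e^\gamma)^\flat:M\ot D\to(M\ot C)\ot D,\\
\ell_N&=(i\mu_N-i^\alpha)^\sharp:(N\ot B)\ot A\to N\ot A
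\end{align*}
are morphisms in $\cN$ and in $\cM$, respectively. They are natural in $M$ and
$N$, so they define functors
\[
G:\cM\to\cN,\quad GM=\ker\ell^M,\qquad\qquad
F:\cN\to\cM,\quad FN=\operatorname{coker}\ell_N.
\]
Both functors preserve direct sums, because tensor products, kernels and
cokernels of vector spaces do. On elements, the maps just constructed are
\begin{align*}
t(x\ot d\ot b)&=x\cdot\alpha(d_{(1)}\ot b_\beta)\ot{d_{(2)}}^\beta,\\
r(v\ot a)&=v_{(0)}\ot\gamma(v_{(1)})\cdot a,\\
\ell^M(m\ot d)&=\rho_M(m)\ot d-m\cdot\gamma(d_{(1)})\ot d_{(2)},\\
\ell_N(n\ot b\ot a)&=n\cdot b\ot a-n_{(0)}\ot\alpha(n_{(1)}\ot b)a.
\end{align*}
Thus $F$ and $G$ are exactly the functors $-\hat\ot_BA$ and
$-\widehat\square_CD$ of \cite{Brz}.

\begin{proposition}\label{adjoint}
(1) $F$ is left adjoint to $G$.

(2) $G(X\ot C)\cong X\ot D$ and $F(V\ot B)\cong V\ot A$, naturally in $X$ and $V$.
\end{proposition}

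\begin{proof}
For $f:N\to X$ and for $f:V\to M$, respectively, \eqref{nat} gives
\[
f^\sharp\ell_Ni=f^\sharp(i\mu_N-i^\alpha)=f\mu_N-f^\alpha,\qquad
e\ell^Mf^\flat=(\rho_Me-e^\gamma)f^\flat=\rho_Mf-f^\gamma.
\]
So $f^\sharp$ factors through $FN$ iff $f$ is $\alpha$-linear, and $f^\flat$ takes
values in $GM$ iff $f$ is $\gamma$-colinear. Together with
Proposition~\ref{structures}, this shows that
$f^\sharp\leftrightarrow f\leftrightarrow f^\flat$ gives natural bijections
\[
\begin{array}{rcccl}
\Hom_A(FN,X)&\cong&\{\text{$\alpha$-linear maps }N\to X\}
 &\cong&\Hom_\cN(N,X\ot D),\\[4pt]
\Hom_\cM(V\ot A,M)&\cong&\{\text{$\gamma$-colinear maps }V\to M\}
 &\cong&\Hom^D(V,GM),\\[4pt]
\Hom_\cM(FN,M)&\cong&\{\text{maps }N\to M\text{ with both properties}\}
 &\cong&\Hom_\cN(N,GM).
\end{array}
\]
The last line is (1). Combining it with \eqref{cofree}, \eqref{free} and the
first two lines, we get
\begin{align*}
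\Hom_\cN(N,G(X\ot C))&\cong\Hom_A(FN,X)\cong\Hom_\cN(N,X\ot D),\\
\Hom_\cM(F(V\ot B),M)&\cong\Hom^D(V,GM)\cong\Hom_\cM(V\ot A,M),
\end{align*}
and (2) follows by the Yoneda lemma.
\end{proof}

The adjunction takes $g:FN\to M$ to the map
$n\mapsto g([n_{(0)}\ot1])\ot n_{(1)}$, where the brackets denote the class in
$FN$. It is therefore the adjunction used in \cite{Brz}. We write
$\Psi_N:N\to GFN$ for its unit and $\Phi_M:FGM\to M$ for its counit.

\section{Galois measurings and equivalences}

In this section we prove the theorem. The Galois condition concerns one cofree
object, $A\ot C\in\cM$, and one free object, $D\ot B\in\cN$.

\begin{definition}[{\cite[Definition~3.8]{Brz}}]
The measuring $(\alpha,\gamma)$ is \emph{Galois} if $\Phi_{A\ot C}$ and
$\Psi_{D\ot B}$ are bijective.
\end{definition}

\begin{lemma}\label{good}
Let $\theta:S\to T$ be a natural transformation of additive functors between
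abelian categories, and call an object $Y$ \emph{good} if $\theta_Y$ is
invertible. All objects are good in each of the following cases:

(a) $S$ and $T$ are right exact, and every object is a quotient of a good one.

(b) $S$ and $T$ are left exact, and every object embeds in a good one.
\end{lemma}

\begin{proof}
In case (a), using the hypothesis twice gives an exact sequence
$Y_1\to Y_0\to Y\to0$ with $Y_0$, $Y_1$ good. Then $\theta_Y$ is the map induced on
cokernels by the isomorphisms $\theta_{Y_1}$ and $\theta_{Y_0}$. In case (b), use
$0\to Y\to Y_0\to Y_1$ and kernels.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.10]{Brz}}]\label{main}
For any measuring $(\alpha,\gamma)$ of $(B,D)_\varphi$ to $(A,C)_\psi$, the
following statements about $F=-\hat\ot_BA$ and $G=-\widehat\square_CD$ are
equivalent:

(1) $F$ and $G$ are inverse equivalences.

(2) $(\alpha,\gamma)$ is Galois, and both $F$ and $G$ are exact.

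(3) $(\alpha,\gamma)$ is Galois, and $F$ is faithfully exact.

(4) $(\alpha,\gamma)$ is Galois, and $G$ is faithfully exact.
\end{theorem}

\begin{proof}
Equivalences of abelian categories are faithfully exact, and an adjunction
between equivalences has invertible unit and counit. So (1) implies the other
statements. Assume now that $(\alpha,\gamma)$ is Galois. By adjointness, $F$ is
right exact and $G$ is left exact.

\smallskip
\emph{If $F$ is exact, then $\Phi$ is invertible.} The functors $X\mapsto X\ot C$
and $X\mapsto FG(X\ot C)\cong F(X\ot D)$ are right exact and preserve direct sums.
Hence $\Phi_{X\ot C}$ is bijective when $X$ is a direct sum of copies of $A$, and
then for every $X$ by Lemma~\ref{good}(a). Since $FG$ is left exact and every $M$
embeds in $M\ot C$, Lemma~\ref{good}(b) shows that every $\Phi_M$ is bijective.

\smallskip
\emph{If $G$ is exact, then $\Psi$ is invertible.} The functors $V\mapsto V\ot B$
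and $V\mapsto GF(V\ot B)\cong G(V\ot A)$ are left exact and preserve direct sums.
Every $V$ embeds by $\rho_V$ in $V\ot D$, which is a direct sum of copies of $D$.
Hence $\Psi_{V\ot B}$ is bijective for every $V$ by Lemma~\ref{good}(b). Since $GF$
is right exact and every $N$ is a quotient of $N\ot B$, Lemma~\ref{good}(a) shows
that every $\Psi_N$ is bijective.

\smallskip
These two statements show that (2) implies (1). For the remaining implications
we use the triangle identities
\[
\Phi_{FN}\,F(\Psi_N)=\mathrm{id}_{FN},\qquad
G(\Phi_M)\,\Psi_{GM}=\mathrm{id}_{GM},
\]
and the fact that a faithfully exact functor reflects isomorphisms. Under (3),
$\Phi$ is invertible, hence so is each $F(\Psi_N)$, and hence each $\Psi_N$. Under
(4), $\Psi$ is invertible, hence so is each $G(\Phi_M)$, and hence each $\Phi_M$.
In both cases (1) holds.
\end{proof}

As explained in \cite{Brz}, Theorem~\ref{main} contains \cite[Theorem~2.8]{CR},
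and its case $D=k$ yields the extension of \cite[Theorem~3.7]{Sch} to coalgebra
Galois extensions. The proof also shows that half of the Galois condition
suffices in (3) and in (4), namely the bijectivity of $\Phi_{A\ot C}$ in the
former and of $\Psi_{D\ot B}$ in the latter. This agrees with the criteria of
\cite{BEG} and \cite{Gom}, which involve a single canonical map.

\begin{remark}\label{compare}
We indicate which steps of the earlier proofs have been removed.

(1) In \cite[Propositions~3.3, 3.5 and 3.6]{Brz} the functors and their
adjunction rest on five separate calculations in Sweedler notation, with the
dual calculations and the inverse of the adjunction map left to the reader.
Here the axioms of a measuring are used once, by substitution in
Lemma~\ref{rules}. Each later verification takes a line, and both halves of the
argument are written out.

(2) The proof of the theorem in \cite{Brz} goes on to identify $G(A\ot C)$ as a
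left $A$-module and right $D$-comodule. It constructs from a first diagram an
isomorphism interchanging $M\ot_A-$ with $F$, and then uses a second diagram to
compare the image under $F$ of the sequence defining $GM$ with the coaction
sequence of $M$. All of this has to be dualised for $\Psi$. None of these
constructions occurs above. The isomorphisms of Proposition~\ref{adjoint}(2)
serve only to establish exactness properties, so they never have to be made
explicit or matched with $\Phi$ and $\Psi$. The only squares needed in the proof
of Theorem~\ref{main} are naturality squares.

(3) One can also derive (1)$\Leftrightarrow$(3) from Beck's theorem, in the form
given in \cite[Theorem~1.7]{Gom}. One must still construct $F$ and a right
adjoint of its composite with $\cM\to\M_A$, identify the resulting comonad
morphism with $\Phi_{-\ot C}$, and pass from $A$ to arbitrary $X$. Conditions (2)
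and (4) then call for the monadic counterpart as well. The comonadic theorem
itself is proved there from the correspondence between liftings and comonad
morphisms, contractible equalisers (one of which gives the analogue of
Proposition~\ref{adjoint}(2)) and a serially commutative comparison diagram.
In the present proof this whole layer is replaced by the Yoneda lemma,
Lemma~\ref{good} and the triangle identities.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABK}
D.~Ahuja, A.~Banerjee and S.~Kour.
Galois measurings for noncommutative base change of entwined contramodule and
entwined comodule categories.
\emph{Preprint} arXiv:2503.05233, 2025.

\bibitem{Brz}
T.~Brzezi\'nski.
On modules associated to coalgebra Galois extensions.
\emph{J. Algebra}, 215:290--317, 1999.
Numbering as in arXiv:q-alg/9712023.

\bibitem{BEG}
T.~Brzezi\'nski, L.~El~Kaoutit and J.~G\'omez-Torrecillas.
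The bicategories of corings.
\emph{J. Pure Appl. Algebra}, 205:510--541, 2006. arXiv:math/0408042.

\bibitem{BM}
T.~Brzezi\'nski and S.~Majid.
Coalgebra bundles.
\emph{Commun. Math. Phys.}, 191:467--492, 1998.

\bibitem{CR}
S.~Caenepeel and \c{S}.~Raianu.
Induction functors for the Doi--Koppinen unified Hopf modules.
In \emph{Abelian Groups and Modules}, Kluwer, Dordrecht, 1995, pp.~73--94.

\bibitem{Gom}
J.~G\'omez-Torrecillas.
Comonads and Galois corings.
\emph{Appl. Categ. Structures}, 14:579--598, 2006.
Numbering as in arXiv:math/0607043.

\bibitem{Mes}
B.~Mesablishvili.
Entwining structures in monoidal categories.
\emph{J. Algebra}, 319:2496--2517, 2008. arXiv:0704.1231.

\bibitem{Pos}
L.~Positselski.
Two kinds of derived categories, Koszul duality, and comodule-contramodule
correspondence.
\emph{Mem. Amer. Math. Soc.}, 212, no.~996, 2011.

\bibitem{Sch}
H.-J.~Schneider.
Principal homogeneous spaces for arbitrary Hopf algebras.
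\emph{Israel J. Math.}, 72:167--195, 1990.

\bibitem{Wat}
C.E.~Watts.
Intrinsic characterizations of some additive functors.
\emph{Proc. Amer. Math. Soc.}, 11:5--8, 1960.

\bibitem{Zar}
M.~Zarouali-Darkaoui.
Comatrix coring generalized and equivalences of categories of comodules.
\emph{Preprint} arXiv:math/0505534, 2005.

\end{thebibliography}}

\end{document}
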